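# Suppressing Stop-and-Go Waves with an Arbitrarily Small Fraction of Equipped Vehicles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the nonlinear intelligent-driver model, we prove that any positive fraction of vehicles with driver-assistance systems can keep a platoon of any length free of stop-and-go waves. The leader may vary its velocity arbitrarily within a range of width $D$, and the human drivers may differ in unknown ways. An equipped vehicle followed by up to $m$ of them needs a gap buffer of at most $(2c/\pi+o(1))\,D\,m\ln m$, where $c$ is computed from the linearized model. No look-ahead controller can improve this formula for the class of car-following laws to which it applies. For the intelligent-driver model alone, its order is optimal at small amplitudes up to the logarithm.

## I. Introduction

On a crowded freeway, one braking maneuver can grow from driver to driver until it becomes a stop-and-go wave. Driver-assistance systems offer a way to prevent this without changing the road or the behavior of the other drivers. Their use raises two questions: (i) how many vehicles must be equipped, and (ii) how much road space do these vehicles need?

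These questions have been approached in three ways.

*Simulations and experiments* gave the first answers. Treiber and Helbing [1] simulated a section of the autobahn A8 with the intelligent-driver model (IDM) [2] and found that congestion nearly vanished when 20% of the vehicles were equipped. Later work used traffic-adaptive driving strategies [3], and a field experiment showed that one controlled vehicle in about twenty can damp waves on a ring [4]. In jam-absorption driving, a vehicle opens a large gap to absorb a wave, at the risk of causing secondary jams behind it [5,6].

*Linear analyses* treat infinitesimal perturbations. One controlled vehicle can stabilize a finite ring [7,8], but a fixed controller fails on an open road once it has too many followers [9]. Constraints on the gap or on the gains lead to positive thresholds, such as 6% [10] or, in a recent example, 14% [11]. Two studies are closest to question (ii). Guo, Orosz, and Molnár [12] found from stability charts that fewer equipped vehicles typically require larger headways. Korbmacher and Tordeux [13] minimized the total time headway under the long-wavelength stability condition. Their optimum is one buffer vehicle whose headway grows like the square root of the number of vehicles.

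*Nonlinear analyses* of unstable drivers have mostly been local. Hayat, Piccoli, and Truong [14] stabilize a ring with one vehicle, starting from a neighborhood of equilibrium that depends on the number of cars. To our knowledge, no guarantee has been published for sparse control of an arbitrarily long open platoon under persistent disturbances of finite amplitude.

In this paper we prove such a guarantee for every positive fraction $p$ of equipped vehicles. The space needed per vehicle grows only like $\ln(1/p)$. The logarithm is invisible in linear theory, and we determine its sharp coefficient.

## II. The Intelligent-Driver Model (IDM)

We consider a homogeneous single-lane road and vehicles of length $\ell$. A driver with velocity $v$ and gap $s$, whose predecessor has velocity $u$, obeys

$$\dot s=u-v,\qquad \dot v=f(s,v,u). \tag{1}$$

For the IDM in the form used in [1],

$$f=a\left[1-\Big(\frac v{v_0}\Big)^{\delta}-\Big(\frac{s^*}{s}\Big)^2\right],\qquad s^*=s_0+Tv+\frac{v(v-u)}{2\sqrt{ab}}. \tag{2}$$

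The equilibrium gap is $S(u)=(s_0+Tu)/\sqrt{1-(u/v_0)^\delta}$. Every driver may have different parameters. Lengths and times are measured in meters and seconds.

### A. Model Properties

Fix a compact velocity interval $J$, and let $J_r$ be the set of complex numbers at distance less than $r$ from $J$. We call a family $\mathcal F$ of drivers $(f,S)$ *admissible* if there are $r,M,\alpha>0$ such that every member has two properties.

- *Analyticity.* The functions $S$ and $f$ are analytic and bounded by $M$ for $u\in J_r$, $|s-S(u)|<r$, $|v-u|<r$. They are real for real arguments, and $f(S(u),u,u)=0$.
- *Stability of a single vehicle.* At each equilibrium with $u\in J$, we have $S\ge\alpha$, $f_s\ge\alpha$, and $-f_v\ge\alpha$. Subscripts on $f$ denote partial derivatives.

Differentiating (2) shows that IDM drivers are admissible whenever their parameters range over a compact set of positive values and $J\subset(0,\min v_0)$.

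The linearization at velocity $u$ has the matrix and transfer function

$$A(u)=\begin{pmatrix}0&-1\\ f_s&f_v\end{pmatrix},\qquad G(z)=\frac{f_s+f_uz}{z^2-f_vz+f_s}. \tag{3}$$

For $u\in J$ these matrices lie in a compact set of stable matrices. Hence there are $r_0\in(0,r/2)$ and $\lambda>0$ with $\|e^{A(u)\tau}\|\le Ce^{-2\lambda\tau}$ for $u\in J_{r_0}$ and $\tau\ge0$. The impulse response $g_u(\tau)$ is the second component of $e^{A(u)\tau}(1,f_u)^{\mathsf T}$. It has Laplace transform $G$ and satisfies

$$\int_0^\infty g_u\,d\tau=1,\qquad |g_u|+|\partial_ug_u|\le Ce^{-\lambda\tau}. \tag{4}$$

A driver is *string unstable* if $|G(i\omega)|>1$ for some $\omega$. The quantity that governs our results is the time

$$c=\sup_{f\in\mathcal F,\ u\in J,\ \omega>0}\frac{\ln|G(i\omega)|}{\omega}. \tag{5}$$

It is finite and nonnegative, because $G$ is bounded on the imaginary axis and $|G(i\omega)|^2=1+O(\omega^2)$.

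For orientation, take the reference parameters of [1]: $v_0=120$ km/h, $T=1.5$ s, $a=1$ m/s², $b=2$ m/s², $s_0=2$ m, and $\delta=4$. At $u=10$ m/s they give $f_s\approx0.116$, $f_v\approx-0.591$, and $f_u\approx0.413$. The supremum over $\omega$ in (5) is then about $0.15$ s.

## III. Traffic Control

Let $I=[v_-,v_+]\subset J$ have length $D>0$. We consider the following scenario.

- The leader's velocity is any continuous function with values in $I$. The leader may, for example, be caught in a train of stop-and-go waves.
- The first follower is equipped. Each equipped vehicle is followed by at most $m$ consecutive human drivers, chosen arbitrarily from $\mathcal F$. The platoon may be infinite.
- For $t\le0$, all vehicles are in equilibrium at a common velocity in $I$.

**Theorem 1.** *Let $\mathcal F$ be admissible, $0<\eta\le1$, and $s_{\min}>0$. There is a constant $C$, depending only on $\mathcal F$ and $\eta$, such that for every $m\ge1$ and every $I\subset J$ the control law of Sec. III A achieves the following at all times.*

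1. *Every follower has a velocity within $\eta D$ of $I$ and an acceleration of modulus at most $\eta D/m$.*
2. *Every human driver has a gap within $\eta D/m$ of $S(u)$, and this gap is at least $\alpha/2$.*
3. *Every equipped vehicle has a gap $s$ with*

$$s_{\min}\le s\le s_{\min}+D\left[\Big(\frac{2c}\pi+\eta\Big)m\ln m+Cm\right]. \tag{6}$$

The amplitude $D$ need not be small, and no bound depends on the position in the platoon.

We call a controller *look-ahead* if the trajectory of the equipped vehicle up to time $t$ is determined by the trajectories in front of it up to time $t$. It may be nonlinear, have memory, and know $m$, $I$, and $\mathcal F$. It *protects* $m$ drivers if, behind every leader of the above kind, the equipped vehicle and any $m$ followers from $\mathcal F$ have continuous velocities within $D$ of $I$. Its *buffer* is the supremum of the difference between its largest and smallest gap.

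**Theorem 2.** *(a) Let $\mathcal F$ consist of one driver, for example an IDM driver, who is string unstable at $v_-$. There is $c_0>0$ such that, for all large $m$ and all $D\le D_0(m)$, every look-ahead controller that protects $m$ drivers has a buffer of at least $c_0Dm$.*

*(b) Let $J=I$, $c>0$, and $\eta>0$. The family $\mathcal F$ can be enlarged to an admissible family with the same $c$ for which, for all large $m$, every look-ahead controller that protects $m$ drivers has a buffer of at least*

$$\Big(\frac{2c}\pi-\eta\Big)D\,m\ln m .$$

### A. The Control Law

Let $x_{\rm p}$ be the position of the predecessor, obtained from the vehicle's own position and the measured gap. The controller first computes a virtual vehicle $\xi$ that follows a first-order rule of Newell's type [15],

$$\dot\xi=v_-+\min\Big\{D,\ \max\Big[0,\ \frac{x_{\rm p}-\xi}{Lm}\Big]\Big\}. \tag{7}$$

For $t\le0$ we set $x_{\rm p}-\xi=Lm(\dot x_{\rm p}-v_-)$. The real vehicle then drives along

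$$x(t)=\xi(t)-\int_0^\infty[1-P(\tau)]\,[\dot\xi(t-\tau)-v_-]\,d\tau-(\ell+s_{\min}+B), \tag{8}$$

where

$$P(\tau)=\exp(-Ke^{-\tau/R}),\qquad R=\Big(\frac{2c}\pi+\eta\Big)m,\qquad K=m\ln(e\Gamma L),\qquad B=C_1Dm .$$

The constants $L,\Gamma\ge1$ and $C_1$ are fixed below and depend only on $\mathcal F$ and $\eta$. Differentiating (8) and integrating by parts gives the velocity

$$w(t)=e^{-K}\dot\xi(t)+\int_0^\infty P'(\tau)\,\dot\xi(t-\tau)\,d\tau . \tag{9}$$

This is a weighted average of past values of $\dot\xi$, so $w\in I$. The law needs no communication and no information about individual followers.

The Gumbel distribution $P$ is chosen because it makes $w$ exponentially close to a function that is analytic in a wide strip of complex times.

### B. Platoons Behind an Analytic Leader

Write $\Sigma_\rho=\{t:|\operatorname{Im}t|<\rho\}$ and fix $c'>c$. We show that each human driver uses up at most $c'$ of the half-width of the strip. Shrinking strips are familiar from the abstract Cauchy–Kovalevskaya theorem [16]. Here we also need the sharp rate of shrinking. Constants in this subsection depend only on $\mathcal F$ and $c'$.

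**Lemma 1.** *Let $u$ be analytic in $\Sigma_\rho$ and real on the real axis, with values in $J_{r_0}$ and $|\dot u|\le\beta$. If $\beta$ is small enough, then (1) has a solution that is analytic in $\Sigma_\rho$, real on the real axis, and satisfies*

$$|s-S(u)|+|v-u|+|\dot v|\le C\beta, \tag{10}$$

$$\dot v(t)=\int_0^\infty g_{u(t)}(\tau)\,\dot u(t-\tau)\,d\tau+O(\beta^2). \tag{11}$$

*Proof.* We use the standard argument for slowly varying systems [17]. The matrix $H(u)=\int_0^\infty e^{A^*\tau}e^{A\tau}d\tau$ is uniformly positive definite, bounded, and Lipschitz in $u$. Along any horizontal line, solutions of $\dot X=A(u(t))X$ obey

$$\frac d{dt}(X^*HX)\le-(1-C\beta)|X|^2 .$$

They therefore decay at a uniform exponential rate. By variation of constants, the equation $\dot X=A(u)X+F$ has a unique bounded solution for bounded $F$, and

$$\sup|X|\le C\sup|F|. \tag{12}$$

This solution is analytic if $F$ is. Estimate (12) also holds for bounded solutions on half-lines $t\le t_1$.

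For $X=(s-S(u),\,v-u)$, Eq. (1) becomes

$$\dot X=A(u)X+N(X,u)-(S'(u),1)^{\mathsf T}\dot u,$$

where $N=O(|X|^2)$ and $\partial_XN=O(|X|)$. By (12), this is a contraction problem in a ball of radius $C\beta$ of bounded analytic functions. Iteration from $X=0$ preserves reality. Since $\dot v=f=O(|X|)$, we obtain (10).

The vector $(\dot s,\dot v)=O(\beta)$ solves the linearization of (1) along the solution, with input $\dot u$. At time $t-\tau$, the coefficients of this equation differ by $O(\beta(1+\tau))$ from their equilibrium values at $u(t)$. Freezing them at these values and using variation of constants gives (11). ∎

The next estimate has constant exactly one, which allows it to be iterated.

**Lemma 2.** *There are an integer $n$ and $r_1\in(0,r_0/2)$ with the following property. Let $g$ be the convolution of the impulse responses of any $n$ drivers at a common $u\in J_{r_1}$. If $h$ is analytic in $\Sigma_{nc'}$ and $|h|\le1$, then*

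$$\Big|\int_0^\infty g(\tau)h(-\tau)\,d\tau\Big|\le1 .$$

*Proof.* First let $u\in J$, and choose $c<c''<c'$. Let $\Pi=G_1\cdots G_n$ be the transform of $g$. Put $t_0=-\Pi'(0)$, which is real and $O(n)$, and $h_0=h(-t_0)$.

The function $\zeta=\tanh[\pi(t+t_0)/(4nc')]$ maps $\Sigma_{nc'}$ onto the unit disk. The Schwarz–Pick inequality gives

$$|h-h_0|\le|\zeta|\,|1-\bar h_0h|\le|\zeta|\,(1-|h_0|^2+|h-h_0|).$$

Using $1-|\tanh\vartheta|^2=\cos(2\operatorname{Im}\vartheta)/|\cosh\vartheta|^2$, we conclude that for $|\operatorname{Im}t|\le nc''$,

$$|h(t)-h_0|\le C(1-|h_0|)\exp\frac{\pi|\operatorname{Re}t+t_0|}{2nc'} . \tag{13}$$

Let $h^\sharp(t)=[h(t+inc'')+h(t-inc'')]/2$. The Poisson formula for a strip states that $h=\kappa*h^\sharp$ on the real axis, where $\kappa$ has Fourier transform $1/\cosh(nc''\omega)$. The kernel $E=g*\kappa-\kappa(\cdot-t_0)$ has integral zero, so

$$\int g(\tau)h(-\tau)\,d\tau-h_0=\int E(\tau)\,[h^\sharp(-\tau)-h_0]\,d\tau . \tag{14}$$

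The rescaled kernel $nE(t_0+n\tau)$ has Fourier transform

$$\hat E_n(\Omega)=\frac{\Pi(i\Omega/n)\,e^{i\Omega t_0/n}-1}{\cosh(c''\Omega)} .$$

Choose $\theta_1$ with $\pi/(2c')<\theta_1<\pi/(2c'')$. The derivatives $G_j'$ are bounded for $|\operatorname{Re}z|\le\lambda$. There, (5) implies

$$|G_j(z)|\le\exp(c|\operatorname{Im}z|+C|\operatorname{Re}z|).$$

For large $n$ it follows that $|\hat E_n(\Omega)|\le Ce^{-(c''-c)|\operatorname{Re}\Omega|}$ on $|\operatorname{Im}\Omega|\le\theta_1$. Moreover, $\ln G_j(z)=G_j'(0)z+O(z^2)$, so $\hat E_n=O(1/n)$ on bounded parts of this strip. Shifting the Fourier inversion contour to $\operatorname{Im}\Omega=\pm\theta_1$ gives

$$|nE(t_0+n\tau)|\le o(1)\,e^{-\theta_1|\tau|}\qquad(n\to\infty),$$

uniformly in the drivers and in $u$. By (13), the modulus of (14) is at most $o(1)(1-|h_0|)$. Fix $n$ so that this factor is at most $1/2$ and $\pi/(2nc')<\lambda/2$.

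Now let $u\in J_{r_1}$. By (4), $g$ differs from the kernel at the nearest point of $J$ by a function with integral zero and modulus at most $Cr_1e^{-\lambda\tau/2}$. By (13), this changes the integral by at most $Cr_1(1-|h_0|)$. For $Cr_1\le1/2$, its total modulus is at most $|h_0|+(1-|h_0|)=1$. ∎

**Lemma 3.** *Let $u$ be analytic in $\Sigma_\rho$ with $\rho>c'm$, let $u(\mathbb R)\subset J$, and let $|\dot u|\le\beta$. If $\beta\rho$ is smaller than a fixed constant, then any $m$ or fewer drivers have a real solution behind $u$ in which each of them satisfies (10) relative to its own predecessor. All velocities lie in $J_{r_1}$.*

*Proof.* Divide the platoon into blocks of $n$ drivers, the last possibly shorter. Suppose the input $u_j$ to block $j\ge0$ is analytic in $\Sigma_{\rho-jnc'}$ and satisfies $|\dot u_j|\le\beta_j\le2\beta$ there.

Apply Lemma 1 to the drivers of this block in turn. Since $n$ is fixed, each satisfies (10). Every velocity in the block at time $t-\tau$ equals $u_j(t)+O(\beta(1+\tau))$. By (4), we may therefore evaluate all kernels in (11) at $u_j(t)$, at a cost $O(\beta^2)$. For a full block this gives

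$$\dot u_{j+1}(t)=\int_0^\infty g(\tau)\,\dot u_j(t-\tau)\,d\tau+O(\beta^2),$$

with $g$ as in Lemma 2. That lemma yields $\beta_{j+1}\le\beta_j+C\beta^2$ on $\Sigma_{\rho-(j+1)nc'}$.

There are at most $m/n$ full blocks, so the strip is never exhausted, and $\beta_j\le\beta+Cm\beta^2$. By (10), all velocities are within $\beta\rho+Cm\beta$ of $J$. For small $\beta\rho$, these bounds are below $2\beta$ and $r_1$, respectively. This closes the induction. ∎

A causal controller cannot produce an exactly analytic response. The remaining error is handled by a crude estimate.

**Lemma 4.** *There are $\Gamma\ge1$ and $\varepsilon_1>0$ with the following property. Let $(\tilde s,\tilde v)$ solve (1) on $\mathbb R$ for a real input $\tilde u\in J_{r_0/2}$, with*

$$|\dot{\tilde u}|+|\tilde s-S(\tilde u)|+|\tilde v-\tilde u|\le\varepsilon_1 .$$

*Let $u$ be continuous and constant for $t\le0$, with $|u-\tilde u|\le\varepsilon\le\varepsilon_1$. Then the solution for $u$ that is in equilibrium for $t\le0$ exists for all times, and*

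$$|s-\tilde s|+|v-\tilde v|+|\dot v-\dot{\tilde v}|\le\Gamma\varepsilon .$$

*Proof.* Put $Z=(s-\tilde s,v-\tilde v)$. For $t\le0$ we have $|Z|\le C\varepsilon_1<\sqrt{\varepsilon_1}$. As long as $|Z|\le\sqrt{\varepsilon_1}$,

$$\dot Z=A(\tilde u)Z+F,\qquad |F|\le C\sqrt{\varepsilon_1}\,|Z|+C\varepsilon .$$

For small $\varepsilon_1$, estimate (12) gives $|Z|\le C\varepsilon<\sqrt{\varepsilon_1}$ up to the first time at which $|Z|=\sqrt{\varepsilon_1}$. Hence there is no such time. The bound on the accelerations follows from (1). ∎

### C. Mixed Traffic

We now prove Theorem 1 by induction over the equipped vehicles. The hypothesis is that the predecessor's velocity is within $D$ of $I$ and that, for all $t_1<t_2$,

$$v_-(t_2-t_1)-B\le x_{\rm p}(t_2)-x_{\rm p}(t_1)\le v_+(t_2-t_1)+B. \tag{15}$$

This holds for the leader of the platoon.

*Gap of the equipped vehicle.* While $x_{\rm p}-\xi<0$, we have $\dot\xi=v_-$. Applying (15) from the last time at which $x_{\rm p}=\xi$ gives $x_{\rm p}-\xi\ge-B$. In the same way, $x_{\rm p}-\xi\le LmD+B$.

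The integral in (8) is nonnegative and at most

$$D\int_0^\infty(1-P)\,d\tau=DR\int_0^K\frac{1-e^{-y}}y\,dy\le DR(1+\ln K).$$

Therefore

$$s_{\min}\le x_{\rm p}-x-\ell\le s_{\min}+2B+LmD+DR(1+\ln K).$$

Since $\ln K=\ln m+\text{const}$, this is (6).

*Analytic approximation.* Equation (7) implies $|\ddot\xi|\le2D/(Lm)$, and by (9) the same bound holds for $\dot w$. Define

$$\tilde w(t)=\int_{-\infty}^\infty P'(t-t')\,\dot\xi(t')\,dt' .$$

For real $t$, we have $\tilde w\in I$. The averages $w$ and $\tilde w$ differ only in where they place the weight $P(0)=e^{-K}$. Thus $|w-\tilde w|\le De^{-K}$.

Choose $\theta<\pi/2$ and $c'>c$ with $\theta(2c/\pi+\eta)>c'$, and put $\rho=\theta R>c'm$. Direct integration gives

$$\int_{-\infty}^\infty|P'(\tau+iy)|\,d\tau=\frac1{\cos(y/R)}\qquad(|y|<\pi R/2).$$

Hence $\tilde w$ is analytic in $\Sigma_\rho$, and

$$|\dot{\tilde w}|\le\beta:=\frac{2D}{Lm\cos\theta}.$$

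As $D\le|J|$, we have $\beta\rho\le C/L$.

*Human drivers.* For large $L$, Lemma 3 provides a comparison solution behind $\tilde w$. Apply Lemma 4 to the followers in turn. The true solution differs from the comparison solution by at most

$$\Gamma^mDe^{-K}=D(eL)^{-m}\le\frac D{Lm}.$$

This is below $\varepsilon_1$ for large $L$, so each application is justified. Every human driver therefore satisfies

$$|s-S(u)|+|v-u|+|\dot v|\le\frac{CD}{Lm},$$

with $C$ independent of $L$. Summing $|v-u|$ over at most $m$ drivers shows that all velocities are within $CD/L$ of $I$. Fixing $L$ large enough gives statements 1 and 2.

*The next equipped vehicle.* Since $S$ is uniformly Lipschitz, each human gap varies by at most $C_1D$ over all times. This defines $C_1$. The last driver's position is $x$ minus at most $m$ such gaps and vehicle lengths, and $\dot x\in I$. Thus this driver satisfies (15) with $B=C_1Dm$, which completes the induction. ∎

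### D. Limits of Vehicle-Based Control

To prove Theorem 2, let the leader drive at $v_-$ for $t\le0$ and accelerate to $v_+$ during $0\le t\le1$. The response $w$ of a look-ahead controller equals $v_-$ for $t\le0$ and does not depend on the choice of followers. Protection implies $|w-v_-|\le2D$.

*Proof of (a).* We use a Poisson-integral argument, in the spirit of the performance limits for platoons in [18]. Put $y=(w-v_-)/D$.

Lemma 4, with a constant comparison solution, shows that all followers deviate from equilibrium by at most $2\Gamma^mD$. For fixed $m$, the nonlinear terms are therefore $O(D^2)$. For $D\le D_0(m)$, protection implies that the linear response of the $m$-th follower to $y$ is bounded by 3. The Laplace transform $\hat y$ thus satisfies

$$|\hat y(z)|\le\frac2{\operatorname{Re}z},\qquad |G(z)^m\hat y(z)|\le\frac3{\operatorname{Re}z}.$$

There are $\gamma>0$ and a frequency interval on which $|G(\sigma+i\omega)|\ge e^\gamma$ for all small $\sigma\ge0$. In the half-plane $\operatorname{Re}z>\sigma$, the corresponding boundary segment has harmonic measure at least $\sigma/C$ at the point $2\sigma$. The Poisson inequality gives

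$$\sigma|\hat y(2\sigma)|\le3e^{-\gamma m\sigma/C}.$$

Take $z=2\sigma=C'/m$, with $C'$ so large that $z|\hat y(z)|\le1/4$. For large $m$,

$$z\int_0^\infty e^{-zt}[s(t)-s(0)]\,dt\ge\frac Dz\Big(e^{-z}-\frac14\Big)\ge\frac{Dm}{2C'} .$$

The left side is an average of the increase of the equipped vehicle's gap, which proves (a). ∎

*Proof of (b).* The idea is that protection forces the response to be nearly analytic in a strip of half-width almost $cm$. Such a function needs a long time to leave zero. Constants below may depend on $D$ and on the small parameter $\varepsilon$, but not on $m$, $k$, or the controller.

**Step 1: The added drivers.** By (5), there are a transfer function $G$ from the family and frequencies $0<\omega_1<\omega_2<\omega_3<\omega_4$ with

$$\ln|G(i\omega)|\ge(1-\varepsilon)c\,\omega_4\quad\text{on }[\omega_1,\omega_4].$$

Add to $\mathcal F$ the exactly linear driver with this transfer function. Also add the drivers

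$$f^{(k)}=\mu^2(s-\bar s)-2\mu(v-v_-)+\phi_k(u),$$

$$\phi_0=0,\qquad \phi_k(u)=\mu D\Big(\frac{u-v_-}{4D}\Big)^k\quad(k\ge1),$$

where $\mu>0$ is chosen below. The equilibrium gaps of all added drivers at $v_-$ are taken large enough to keep $S$ positive on $I$.

For $r\le D$, the $\phi_k$ are uniformly bounded on $J_r$, so the enlarged family is admissible. The transfer function of $f^{(k)}$ is $(\mu^2+\phi_k'z)/(z+\mu)^2$. Since $|\phi_k'|\le\mu/4$ on $I$, its modulus is at most one on the imaginary axis. Thus $c$ is unchanged.

Behind the equipped vehicle, place $n=\lceil\varepsilon m\rceil$ drivers $f^{(0)}$, then one driver $f^{(k)}$, and then $N=m-n-1$ of the linear drivers. Let $v$ be the velocity of the $n$-th follower, and put $y=(v-v_-)/(4D)$. Then $|y|\le1/2$. Moreover, $y$ is the convolution of $(w-v_-)/(4D)$ with the probability density whose transform is $(1+i\omega/\mu)^{-2n}$.

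Write $\operatorname{Op}(\psi)$ for the Fourier multiplier with symbol $\psi$, and $\|\cdot\|$ for the supremum norm. The velocities of the last driver for the choices $k$ and $0$ differ by at most $3D$. All drivers behind the modified one are linear, so

$$\|\operatorname{Op}(\Psi)y^k\|\le\frac3\mu,\qquad \Psi(\omega)=\frac{i\omega\,G(i\omega)^N}{(i\omega+\mu)^2},\qquad k\ge1. \tag{16}$$

We will use the elementary bound

$$\|\operatorname{Op}(\psi)h\|\le(\|\psi\|_{L^1}+\|\psi''\|_{L^1})\,\|h\|. \tag{17}$$

It follows by estimating the kernel directly for $|t|\le1$ and after two integrations by parts for $|t|>1$.

**Step 2: A band-limited approximation.** Put $d=(\omega_3-\omega_2)/4$. Let $\chi_0$ be smooth, real, even, supported in $[-d,d]$, and equal to one on $[-d/2,d/2]$. Define $Y=\operatorname{Op}(\chi_0)y$. By (17),

$$\|Y-y\|\le Cn^2\Big(1+\frac{d^2}{4\mu^2}\Big)^{-(n-1)} .$$

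Choose $\mu$ so small that this is at most $e^{-(1+c\omega_4)m}$ for large $m$. Then $\|Y\|\le2/3$, and $\|Y^k-y^k\|\le Ce^{-(1+c\omega_4)m}$ for all $k$.

The function $Y$ is entire. Write $Y_\sigma(t)=Y(t-i\sigma)$. Let $\chi$ be smooth, supported in $[\omega_1,\omega_4]$, and equal to one on $[\omega_2,\omega_3]$. We have

$$\operatorname{Op}(\chi)Y_\sigma^k=\operatorname{Op}(\chi e^{\omega\sigma}/\Psi)\operatorname{Op}(\Psi)y^k+\operatorname{Op}(\chi e^{\omega\sigma})(Y^k-y^k).$$

For $0\le\sigma\le(1-2\varepsilon)cm$, Eqs. (16) and (17) give

$$\|\operatorname{Op}(\chi)Y_\sigma^k\|\le Cm^2e^{\omega_4\sigma}\big[e^{-(1-\varepsilon)c\omega_4N}+e^{-(1+c\omega_4)m}\big]=o(1), \tag{18}$$

uniformly in $k$ and $\sigma$.

**Step 3: $Y$ is bounded in a wide strip.** We claim that $|Y|\le1$ in $\Sigma_\rho$ for $\rho=(1-3\varepsilon)cm$. The argument adapts an idea from Wiman–Valiron theory [19].

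We may assume $Y\not\equiv0$. By the three-lines theorem, $\Phi(\sigma)=\ln\|Y_\sigma\|$ is convex. It is even because $Y$ is real, and its slope is at most $d$ because $Y$ is band-limited.

Suppose $\Phi(\rho)>0$. Since $\Phi(0)\le\ln(2/3)$, the right derivative $\Phi'$ lies between $\ln(3/2)/\rho$ and $d$ on $[\rho,\rho+\varepsilon cm]$. The monotone function $\ln\Phi'$ therefore increases by only $O(\ln m)$ on this interval. For any fixed $\Delta\ge1$, there is a subinterval $[\sigma-\Delta,\sigma+\Delta]$ on which $\Phi'$ changes by a factor $1+o(1)$.

As $0<\Phi'\le d$, there is an integer $k\ge1$ with $k\Phi'\in[\omega_2+d,\omega_2+2d]$ at its left end. For large $m$, we then have $k\Phi'\in[\omega_2+d,\omega_3-d]$ throughout. Consequently,

$$\|Y^k_{\sigma-\Delta}\|\le e^{-(\omega_2+d)\Delta}\|Y^k_\sigma\|,\qquad \|Y^k_{\sigma+\Delta}\|\le e^{(\omega_3-d)\Delta}\|Y^k_\sigma\|. \tag{19}$$

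Split $1=\chi_-+\chi+\chi_+$, with $\chi_-$ supported in $(-\infty,\omega_2]$ and $\chi_+$ in $[\omega_3,\infty)$. Then

$$\operatorname{Op}(\chi_\mp)Y^k_\sigma=\operatorname{Op}(\chi_\mp e^{\pm\omega\Delta})\,Y^k_{\sigma\mp\Delta}.$$

By (17) and (19), each of these two functions has norm at most $C\Delta^2e^{-d\Delta}\|Y^k_\sigma\|$. Fix $\Delta$ so that the prefactor is at most $1/4$. Then

$$1<\|Y^k_\sigma\|\le2\|\operatorname{Op}(\chi)Y^k_\sigma\|,$$

which contradicts (18). The claim follows.

**Step 4: The waiting time.** For $t\le0$ we have $y=0$, so $|Y|\le e^{-m}$. The function $(e^{\pi t/\rho}-1)^{1/2}$ maps $\Sigma_\rho\setminus(-\infty,0]$ onto the right half-plane and the slit onto the segment from $-i$ to $i$. Seen from $t>0$, the slit therefore has harmonic measure $(2/\pi)\arcsin e^{-\pi t/(2\rho)}$. The two-constants theorem gives

$$|Y(t)|\le\exp\Big(-\frac2\pi m^\varepsilon\Big)\qquad\text{for }0\le t\le t_*:=(1-\varepsilon)\frac{2\rho}\pi\ln m .$$

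Hence $\int_0^{t_*}y\,dt=o(1)$. The averaging density in Step 1 has mean $2n/\mu$, so

$$\Big|\int_0^{t_*}(w-v_-)\,dt\Big|\le4D\Big|\int_0^{t_*}y\,dt\Big|+2D\,\frac{2n}\mu=O(m).$$

The corresponding integral for the leader is at least $D(t_*-1)$. The gap thus grows by at least

$$(1-\varepsilon)(1-3\varepsilon)\frac{2c}\pi D\,m\ln m-O(m).$$

Choosing $\varepsilon$ small proves (b). ∎

## IV. Outlook and Discussion

We have shown that suppressing stop-and-go waves in the nonlinear IDM requires no minimum fraction of equipped vehicles. If every $(m+1)$-th vehicle is equipped, so that $p=1/(m+1)$, the buffer per vehicle of the platoon is at most

$$D\left[\Big(\frac{2c}\pi+\eta\Big)\ln\frac1p+C\right].$$

For disturbances with $D\ln(1/p)\ll1$, the flow therefore stays close to its equilibrium value, even at velocities where human traffic is unstable. For larger disturbances, the flow decreases only logarithmically as $p\to0$.

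The logarithm has no counterpart in linear theory. Since $|G(i\omega)|^2\le1+C\omega^2$, a cascade of $m$ first-order filters cancels the linear amplification with a delay of order $m$. The following heuristic, which is not used in the proofs, explains what this misses.

- A slow oscillation of frequency $\omega$ and amplitude $\mathcal A$ acquires a $k$-th harmonic of size about $\mathcal A^k$ at a nonlinear driver.
- If $k\omega$ is near the maximizer in (5), the remaining drivers amplify this harmonic by about $e^{ck\omega m}$. The controller must therefore achieve $\mathcal A\lesssim e^{-cm\omega}$.
- By Bode's gain–phase relation, such damping over $1/m\lesssim\omega\lesssim1$ costs a delay of about $(2/\pi)\,cm\ln m$.

The results have several limitations. The constant $C$ in (6) has not been evaluated and may be large, so the theorem is not a calibrated design for a given percentage. The controller needs a bound $m$ on the number of its followers. The human drivers have no reaction time and no noise, and lane changes into the buffer are excluded. The road is homogeneous, so we make no claim about the additional bottleneck capacity that shorter headways produced in the simulations of [1].

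Theorem 2(b) uses drivers outside the IDM family. Whether the logarithm is necessary for IDM drivers alone remains open. It is also open whether it can be removed when the equipped vehicle receives information from its followers.
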